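\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\B{{\mathbb B}}
\def\P{{\mathbb P}}
\def\cO{{\mathcal O}}
\def\cD{{\mathcal D}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\girth}{girth}

\title{Coarsely embeddable warped cones over manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every closed manifold of dimension at least two carries a volume-preserving $C^\infty$ action of the free group whose warped cone embeds coarsely into a Hilbert space and fails property A. Warped cones with these two properties were previously known only over Cantor sets, and they did not have bounded geometry.

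We also construct a free isometric action on the standard Cantor set whose cone has both properties and bounded geometry. The two results rest on a tower of cyclic covers of a graph in which the girth tends to infinity and all members embed into a Hilbert space with the same control functions.
\end{abstract}

\maketitle

%---------------------------------------------------------

\section*{Introduction}

\subsection*{Warped cones}
Given an action of a finitely generated group $\Gamma$ on a compact metric space $Y$, one can magnify $Y$ by a factor $t$ and then declare that each generator moves each point by at most $1$. Stacking the resulting spaces over $t\in[1,\infty)$ gives the warped cone $\cO_\Gamma Y$ of Roe \cite{Roe}. His principal examples are Lipschitz actions on compact manifolds, for which the cone has bounded geometry. He showed that the cone has Yu's property~A when such an action is amenable. In the other direction, for a dense subgroup $\Gamma$ of a compact Lie group, property~A of the cone forces $\Gamma$ to be amenable, and a coarse embedding of the cone into a Hilbert space forces $\Gamma$ to have the Haagerup property.

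Much of the later work over manifolds concerns cones that do not embed. A spectral gap rules out an embedding \cite{NS} and produces expanders \cite{Vigolo}, and some of these cones violate the coarse Baum--Connes conjecture \cite{KSV}; see also \cite{Toyota}. Under suitable hypotheses the Haagerup property gives a \emph{fibred} coarse embedding of the cone \cite{SW}, but that is compatible with the presence of expanders. Over a manifold, the only known source of genuine embeddings has been property~A.

\subsection*{Embeddings in the absence of property A}
Property~A implies coarse embeddability into a Hilbert space, and for spaces of bounded geometry the latter implies the coarse Baum--Connes conjecture \cite{Yu}. The two properties were separated by Nowak \cite{Nowak} for locally finite spaces, by Arzhantseva, Guentner and \v{S}pakula \cite{AGS} for spaces of bounded geometry (see also \cite{Ostrovskii,Khukhro}), and by Osajda \cite{Osajda} for finitely generated groups.

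For warped cones they were separated by Sawicki \cite{Sawicki}, who used the profinite completion of a free group along the chains of subgroups from \cite{AGS,Khukhro}. The bases of his cones are Cantor sets. Moreover, consecutive subgroups in those chains have unbounded relative index, so the cones do not have bounded geometry (Remark~\ref{R:unbounded}). To our knowledge, no example was known over a manifold, and none with bounded geometry.

\subsection*{Results}
We separate the two properties over every closed manifold of dimension at least two (Theorem~\ref{T:main}). The acting group is free of rank two. Its generators are volume-preserving $C^\infty$ diffeomorphisms, as close to the identity as one wishes, and the action is free on a compact set of almost full volume. In particular, the Haagerup property in Roe's second theorem, in the general form given in \cite[Proposition 6.1]{Sawicki}, cannot be improved to amenability for smooth actions. The cones satisfy the coarse Baum--Connes conjecture (Corollary~\ref{C:BC}).

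We also obtain a free isometric action on $\{0,1\}^\N$, with its usual ultrametric, whose cone has bounded geometry, embeds, and fails property~A (Theorem~\ref{T:Cantor}). Our smooth actions are neither free everywhere nor isometric, and we do not know whether either can be arranged on a manifold (Question~\ref{Q:free}).

The difficulty is that doubling the scale on a manifold reveals only boundedly many new points. One therefore cannot pass from a graph to its homology cover in one step, as \cite{AGS,Khukhro,Sawicki} do. All the intermediate covers are visible, and they resemble lamplighters, for which embeddability is delicate \cite{AT}. We give a criterion for such a partial homology cover to embed (Proposition~\ref{P:cover}), and we find an order of the steps in which the criterion always applies (Theorem~\ref{T:tower}). We then realise the tower by twists of nested balls.

The walls in homology covers come from \cite{AGS,Khukhro}, and the proof of Proposition~\ref{P:cover} is related to the walls in wreath products from \cite{CSV}. The smooth construction follows the method of fast approximation \cite{AK} and the classical realisation of odometers by nested discs \cite{BF}.

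%---------------------------------------------------------

\section{Warped cones and their slices}\label{S:cones}

Throughout, $\F$ is the free group on $a$ and $b$, and the letter $s$ stands for one of these two generators.

\begin{defi}
Let a group $\Gamma$ with a finite generating set act on a compact metric space $(Y,d)$ of diameter at most $2$. For $t\geq1$, let $d_t$ be the largest metric on $Y$ such that $d_t\leq td$ and each generator moves each point by at most $1$. The \emph{warped cone} $\cO_\Gamma Y$ is the set $[1,\infty)\times Y$, in which the distance between $(t,y)$ and $(t',y')$ is
$$|t-t'|+d_{\min(t,t')}(y,y').$$
The spaces $(Y,d_t)$ are its \emph{slices}.
\end{defi}

This agrees with the usual definition by \cite[Lemma 1.6]{Sawicki}. A bi-Lipschitz change of $d$ does not affect the coarse structure of the cone.

We say that a family of metric spaces \emph{embeds uniformly} if each member has a map $f$ to a Hilbert space with
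$$\rho_-(d(x,y))\leq\|f(x)-f(y)\|\leq\rho_+(d(x,y)),$$
where $\rho_-$ and $\rho_+$ are nondecreasing, tend to infinity, and are the same for the whole family. We use the following published results.

\begin{fact}\label{F:known}\leavevmode
\begin{enumerate}
\item\label{F:slices} A warped cone embeds coarsely into a Hilbert space if and only if its slices embed uniformly \cite[Lemma 4.1]{Sawicki}.
\item\label{F:isometric} For an isometric action, $d_t(y,y')=\min_\gamma\big(|\gamma|+t\,d(\gamma y,y')\big)$ \cite[Proposition 2.1]{Sawicki}.
\item\label{F:bg} If the action is Lipschitz and $Y$ has a bi-Lipschitz embedding into some $\R^N$, then the cone has bounded geometry \cite{Roe}, \cite[Fact 1.5]{Sawicki}.
\item\label{F:nonA} Suppose that the action preserves a probability measure and is free on an invariant set of positive measure. If the cone has property~A, then $\Gamma$ is amenable \cite[Proposition 6.1]{Sawicki}.
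\item\label{F:amenable} If an amenable group acts on a closed Riemannian manifold by Lipschitz homeomorphisms, then the cone has property~A \cite[Section 3]{Roe}, and hence embeds coarsely into a Hilbert space \cite{Yu}.
\end{enumerate}
\end{fact}

Over a manifold it is convenient to replace the slices by graphs. Let $\beta$ be an action of $\F$ on a closed connected Riemannian manifold $M$. The graph $L_t(\beta)$ has vertex set $M$ and two kinds of edges. \emph{Short edges} join points at distance at most $1/t$, and \emph{generator edges} join $y$ to $\beta(s)y$. Write $d_L$ for its path metric.

\begin{lem}\label{L:graph}
We have $d_t\leq d_L\leq 2d_t+1$. If the maps $\beta(s)^{\pm1}$ are $2$-Lipschitz and $d_L(y,y')\leq D$, then there is $\gamma\in\F$ with $|\gamma|\leq D$ and $d(\beta(\gamma)y,y')\leq D2^D/t$.
\end{lem}

\begin{proof}
Every edge has $d_t$-length at most $1$, which gives the first inequality. The distance $d_t$ is the infimum of the lengths of chains that alternate generator steps, of length $1$, with geodesic segments of $(M,td)$. A segment of length $l$ can be replaced by at most $l+1$ short edges, and there is at most one more segment than there are generator steps. This gives the second inequality.

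For the last claim, follow a path from $y$ to $y'$ and apply only its generator steps to $y$. At each edge the discrepancy either grows by at most $1/t$ or is at most doubled.
\end{proof}

%---------------------------------------------------------

\section{Random partitions}\label{S:partitions}

A \emph{random partition} of a set is a family of partitions indexed by a probability space, such that for all $x,y$ the event $x\sim y$ (the two points lie in one part) is measurable. The next lemma is a form of the criterion of Dadarlat and Guentner \cite{DG}; compare also \cite{MR}.

\begin{lem}\label{L:criterion}
A family of metric spaces embeds uniformly if and only if for all $R,\eps>0$ there is $D$ such that every member has a random partition with
$$\P(x\not\sim y)\leq\eps\ \text{ if } d(x,y)\leq R,\qquad \P(x\sim y)\leq\eps\ \text{ if } d(x,y)>D.$$
\end{lem}

\begin{proof}
The kernel $\P(x\sim y)$ is positive definite, so there are unit vectors $\xi_x$ with $\|\xi_x-\xi_y\|^2=2\P(x\not\sim y)$. For $j\geq1$, let $\xi^j$ and $D_j$ correspond to $R=j$ and $\eps=2^{-j}$. Fix a base point $o$ and put $f(x)=\bigoplus_j(\xi^j_x-\xi^j_o)$. Then
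$$\#\{j: D_j<d(x,y)\}\leq\|f(x)-f(y)\|^2\leq 2d(x,y)+2.$$

Conversely, let $f$ be an embedding with control functions $\rho_\pm$. Let $g$ be the standard Gaussian process indexed by the Hilbert space, and let $\theta\in[0,w]$ be uniform and independent of $g$. Partition the space according to the value of $\lfloor (g(f(x))+\theta)/w\rfloor$. Points at distance at most $R$ are separated with probability at most $\rho_+(R)/w$. Points at distance greater than $D$ lie in one part with probability at most $w/\rho_-(D)$. It remains to choose first $w$ and then $D$.
\end{proof}

Our graphs may have loops and multiple edges. They may also be disconnected, in which case some distances are infinite. For a set $S$ of edges of $X$, the graph $X\setminus S$ has the same vertices as $X$ and carries its own path metric.

\begin{defi}
A graph is \emph{$(\eps,D)$-divisible} if it has a random partition such that
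\begin{itemize}
\item the ends of any edge are separated with probability at most $\eps$;
\item any two vertices at distance greater than $D$ lie in one part with probability at most $\eps$.
\end{itemize}
A family of graphs is \emph{divisible} if for every $\eps>0$ there is $D$ such that all its members are $(\eps,D)$-divisible.
\end{defi}

By Lemma~\ref{L:criterion} and the union bound along paths, a family of connected graphs is divisible if and only if it embeds uniformly. A graph whose components have diameter at most $D$ is $(0,D)$-divisible. Hence finitely many finite graphs may always be ignored when we check divisibility for a given $\eps$. A disjoint union of $(\eps,D)$-divisible graphs is $(\eps,D)$-divisible.

\begin{defi}
Let $S$ be a set of edges of a graph. Its \emph{$j$-neighbourhood} is the subgraph induced on the vertices within distance $j$ of an end of an edge in $S$. We call $S$ \emph{$\ell$-sparse} if each component of its $\ell$-neighbourhood is a tree containing exactly one edge of $S$.
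\end{defi}

These trees have diameter at most $2\ell+1$. If $S$ is $\ell$-sparse in $X$, then every subset of $S$ is $\ell$-sparse in every subgraph of $X$ that contains it.

\begin{lem}\label{L:fibre}
If $X\to B$ is a covering of graphs and $\girth B\geq2\ell+3$, then the set of edges of $X$ lying over a given edge of $B$ is $\ell$-sparse.
\end{lem}

\begin{proof}
The $\ell$-neighbourhood of an edge of $B$ is a tree, since otherwise it would contain a cycle of length at most $2\ell+2$. By path lifting, its preimage is the $\ell$-neighbourhood of the fibre. This preimage is a disjoint union of copies of the tree.
\end{proof}

\begin{lem}\label{L:sparse}
If $S$ is $\ell$-sparse in $X$ and $X\setminus S$ is $(\eps,D)$-divisible, then $X$ is $(\eps+1/\ell,\ \max(D,2\ell+1))$-divisible.
\end{lem}

\begin{proof}
Choose $j\in\{0,\dots,\ell-1\}$ uniformly, and let $N$ be the $j$-neighbourhood of $S$. Divide $N$ into its components. Divide the remaining vertices according to an independent random partition of $X\setminus S$.

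Edges of $S$ are never cut. Any other edge has exactly one end in $N$ for at most one value of $j$, which gives the first bound. The second holds because the components of $N$ have diameter at most $2\ell+1$, and distances in $X\setminus S$ are at least those in $X$.
\end{proof}

%---------------------------------------------------------

\section{Partial homology covers}\label{S:covers}

Let $B$ be a finite graph with oriented edges, let $E$ be a set of its edges, and let $q=(q_e)_{e\in E}$ be integers, each at least $2$. The \emph{partial homology cover} $B(E,q)$ has vertex set
$$B\times\prod_{e\in E}\Z/q_e.$$
An edge $e$ from $x$ to $y$ lifts to the edges from $(x,u)$ to $(y,u+\delta_e)$, where $\delta_e$ is the basis vector for $e\in E$ and is zero for $e\notin E$. We call the coordinate $u_e$ the \emph{lamp} of $e$. For an edge $e$ from $x$ to $y$ we write $\partial e=\delta_y-\delta_x$.

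When $E$ contains all edges and the $q_e$ are equal, the components of $B(E,q)$ are the covers studied in \cite{AGS,Khukhro}. In general, a long cycle may change very few lamps, so the lamps alone do not detect large distances. The following proposition says that it is enough to control the graph $B\setminus E$ in addition.

\begin{prop}\label{P:cover}
Let $\cD$ be a divisible family and let $0<\eps<1$. There is $D$ such that $B(E,q)$ is $(\eps,D)$-divisible whenever
\begin{enumerate}
\item $B\setminus E\in\cD$;
\item $\girth B>D$;
\item all $q_e$ are equal to $2$, or they have a common divisor greater than $D$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose an integer $K$ with
$$\max\Big((1-\eps^2)^{\sqrt K},\ 2(1-\eps)^{\sqrt K}\Big)\leq\eps.$$
Put $\eps'=\eps/(2K+2)^2$. Choose an integer $D'\geq1$ such that the members of $\cD$ are $(\eps',D')$-divisible, and set
$$D=K+(2K+2)^2D'.$$
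Let $m=2$ if all $q_e$ equal $2$. Otherwise let $m>D$ be a common divisor of the $q_e$.

\emph{The partition.} For each $e\in E$, regard $\Z/q_e$ as a cycle with $q_e$ edges. Delete these edges independently with probability $\eps$, and call the remaining components \emph{arcs}. Independently, take a random partition $\Pi$ of $B\setminus E$ witnessing $(\eps',D')$-divisibility.

To a vertex $(x,u)$ assign the function
$$c(x,u)=\delta_x-\sum_{e\in E}u_e\,\partial e\ \colon\ B\to\Z/m,$$
which is well defined because $m$ divides every $q_e$. The \emph{charge} of a part of $\Pi$ is the sum of $c(x,u)$ over that part. We put two vertices in the same part when their lamps lie in the same arcs for all $e\in E$ and they give the same charge to every part of $\Pi$.

\emph{Edges.} Crossing a lift of $e\in E$ does not change $c$, and it changes an arc with probability at most $\eps$. Crossing a lift of $e\notin E$ does not change the lamps, and it adds $\partial e$ to $c$. This affects the charges only if $\Pi$ separates the ends of $e$, which has probability at most $\eps'$.

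\emph{Distant vertices.} Suppose that $(x,u)$ and $(x',u')$ lie in one part with probability greater than $\eps$. We show that their distance is at most $D$. Let $z\in\Z^E$ represent $u'-u$, with each $|z_e|$ as small as possible.

If $|z_e|=j\geq1$, then $u_e$ and $u'_e$ lie in different arcs with probability at least $(1-(1-\eps)^j)^2$. This is at least $\eps^2$, and also at least $1-2(1-\eps)^j$. If $\|z\|_1>K$, then either $z$ has at least $\sqrt K$ nonzero entries, or one entry has absolute value at least $\sqrt K$. In both cases all arcs agree with probability at most $\eps$. Hence $\|z\|_1\leq K$.

The integer-valued function
$$\beta=\delta_{x'}-\delta_x-\partial z$$
is congruent to $c(x',u')-c(x,u)$ modulo $m$, and its support has at most $2K+2$ points. Link two points of the support if their distance in $B\setminus E$ is at most $D'$, and call the resulting connected classes \emph{clusters}. With probability at least $1-(2K+2)^2\eps'=1-\eps$, no part of $\Pi$ meets two clusters. So with positive probability this event occurs and the charges agree as well. It follows that the sum of $\beta$ over each cluster is divisible by $m$.

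Join every point of each cluster to a base point of that cluster by a path in $B\setminus E$ of length at most $(2K+2)D'$. A suitable integer combination $w'$ of these paths satisfies $\partial w'\equiv\beta\pmod m$. Therefore the chain $w=z+w'$ satisfies
$$\partial w\equiv\delta_{x'}-\delta_x\pmod m,$$
and it is supported on at most $D$ edges. Since $\girth B>D$, these edges form a forest, which we regard as containing all vertices of $B$.

The sum of $\partial w$ over any component of the forest is zero. Hence $x$ and $x'$ lie in the same component. Let $p$ be the simple path from $x$ to $x'$ in it, viewed as a chain with coefficients $0$ and $\pm1$. A forest supports no nonzero cycle modulo $m$, so $w\equiv p\pmod m$. In particular, $z_e\equiv p_e\pmod m$ for all $e\in E$.

If all $q_e$ equal $2$, this says that $z_e\equiv p_e\pmod{q_e}$. Otherwise $|z_e-p_e|\leq K+1<m$, so $z_e=p_e$. In either case the lift of $p$ starting at $(x,u)$ ends at $(x',u')$, and its length is at most $D$.
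\end{proof}

%---------------------------------------------------------

\section{A tower of cyclic covers}\label{S:tower}

We identify a finite $\F$-set $X$ with its Schreier graph, which has an edge $(x,s)$ from $x$ to $sx$ for each point and each generator. We shall define finite $\F$-sets $X_n$ and sets $S_n$ of their edges. They are related by
\begin{equation}\label{E:step}
X_{n+1}=X_n\times\Z/q_n,\qquad s(x,k)=\big(sx,\ k+1_{S_n}(x,s)\big).
\end{equation}
The orders $q_n$ are parameters, subject to one condition:
\begin{equation}\label{E:orders}
q_n=2\text{ for all }n,\qquad\text{or}\qquad q_n\text{ is a positive multiple of }2^{n+1}\text{ for all }n.
\end{equation}

The construction proceeds in rounds. Let $B_0=X_0$ be a point. Round $g$ starts with a graph $B_g=X_n$. List its edges as $e_1,\dots,e_m$. For $g\geq1$ we require that \emph{edges lying over the same edge of $B_{g-1}$ are listed consecutively}. For $j=0,\dots,m-1$, let $S_{n+j}$ be the set of edges of $X_{n+j}$ lying over $e_{j+1}$, and define $X_{n+j+1}$ by \eqref{E:step}. The round ends with $B_{g+1}=X_{n+m}$.

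Thus $X_{n+j}$ is the partial homology cover of $B_g$ with lamps on $e_1,\dots,e_j$. The pair $(X_n,S_n)$ depends only on $q_0,\dots,q_{n-1}$, so each $q_n$ may be chosen after this pair is known.

\begin{thm}\label{T:tower}
For every choice of orders satisfying \eqref{E:orders}, the following hold.
\begin{enumerate}
\item The girth of $X_n$ tends to infinity.
\item For every $\ell$, the set $S_n$ is $\ell$-sparse for all large $n$.
\item The graphs $X_n$ and $X_n\setminus S_n$, $n\geq0$, form a divisible family.
\end{enumerate}
\end{thm}

\begin{proof}
A cycle in $B_{g+1}$ projects to a closed path in $B_g$ without backtracking. Every lamp returns to its initial value, so no edge is traversed exactly once. The traversed edges contain a cycle of $B_g$. Hence the girth at least doubles in each round, and $\girth B_g\geq2^g$. This proves (1), and (2) follows from Lemma~\ref{L:fibre}.

We prove (3) in three steps. Each round contributes finitely many finite graphs to the families below, so for a given $\eps$ we may ignore finitely many rounds. In round $g$ the orders are all equal to $2$ or all divisible by $2^g$. Thus, for any given $D$, conditions (2) and (3) of Proposition~\ref{P:cover} hold for all subgraphs of $B_g$ once $g$ is large.

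\emph{Step 1.} Let $\cD_1$ consist of the graphs obtained from some $B_{g+1}$ by deleting all edges over a set $J$ of edges of $B_g$. In such a graph the lamps of $J$ never change. It is therefore a disjoint union of copies of the cover of $B_g\setminus J$ with lamps on all edges. Edgeless graphs form a divisible family, so $\cD_1$ is divisible by Proposition~\ref{P:cover}.

\emph{Step 2.} Let $\cD_2$ consist of the graphs $B_g\setminus\{e_1,\dots,e_j\}$, for all $g$ and all $0\leq j\leq m$. Suppose that $g\geq1$. By our choice of the order of edges, such a graph arises from a member of $\cD_1$ by adding some edges that all lie over a single edge of $B_{g-1}$. For any fixed $\ell$ and large $g$, the added set is $\ell$-sparse by Lemma~\ref{L:fibre}. So $\cD_2$ is divisible by Lemma~\ref{L:sparse}.

\emph{Step 3.} Let $B_g=X_n$, let $0\leq j<m$, and put $E=\{e_1,\dots,e_j\}$. Then $X_{n+j}$ is the cover of $B=B_g$ with lamps on $E$, and $X_{n+j}\setminus S_{n+j}$ is the cover of $B=B_g\setminus\{e_{j+1}\}$ with lamps on $E$. In both cases $B\setminus E\in\cD_2$, and Proposition~\ref{P:cover} applies once more.
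\end{proof}

%---------------------------------------------------------

\section{Embeddable cones of bounded geometry}\label{S:Cantor}

Give $Y=\{0,1\}^\N$ the metric $d(y,y')=3^{-n}$, where $n$ is the length of the longest common prefix of $y$ and $y'$. This space is bi-Lipschitz equivalent to the middle-thirds Cantor set.

\begin{thm}\label{T:Cantor}
There is a free isometric action of $\F$ on $Y$ such that $\cO_\F Y$ has bounded geometry, embeds coarsely into a Hilbert space, and does not have property~A.
\end{thm}

\begin{proof}
Take $q_n=2$ for all $n$. Then $X_n=\{0,1\}^n$, and $Y$ is the inverse limit of these $\F$-sets. The action on $Y$ is isometric and preserves the uniform product measure. It is free because the girth of $X_n$ tends to infinity. By parts \eqref{F:bg} and \eqref{F:nonA} of Fact~\ref{F:known}, the cone has bounded geometry and fails property~A.

Fix $R\geq1$ and $\eps>0$, and choose $D$ such that all $X_n$ are $(\eps/R,D)$-divisible. Given $t$, let $n\geq0$ be minimal with $t3^{-n}\leq R$, and pull back the random partition of $X_n$ to $Y$.

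If $d_t(y,y')\leq R$, then Fact~\ref{F:known}\eqref{F:isometric} gives $\gamma$ with $|\gamma|\leq R$ and $d(\gamma y,y')\leq3^{-n}$. So the images of $y$ and $y'$ in $X_n$ are within distance $R$, and the two points are separated with probability at most $\eps$. If $d_t(y,y')>D+R$, then the images are more than $D$ apart, and the two points lie in one part with probability at most $\eps$. Lemma~\ref{L:criterion} and Fact~\ref{F:known}\eqref{F:slices} give the embedding.
\end{proof}

\begin{rem}\label{R:unbounded}
In \cite{Sawicki} the base is the completion of $\Gamma$ along a chain of normal subgroups $\Gamma_n$ with trivial intersection. Two points that first differ modulo $\Gamma_n$ are at distance $a_n$, for a decreasing sequence $(a_n)$.

Fix $\tau\geq1$ and let $t=\tau/a_n$. Choose $[\Gamma_{n-1}:\Gamma_n]$ points that agree modulo $\Gamma_{n-1}$ and are distinct modulo $\Gamma_n$. For large $n$, every nontrivial element of $\Gamma_{n-1}$ is longer than $\tau$, so by Fact~\ref{F:known}\eqref{F:isometric} these points are pairwise at $d_t$-distance exactly $\tau$. If the indices are unbounded, as for the chains of \cite{AGS,Khukhro}, the cone contains arbitrarily large $\tau$-equilateral sets for every $\tau$. This excludes bounded geometry.
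\end{rem}

%---------------------------------------------------------

\section{Realising the tower by diffeomorphisms}\label{S:smooth}

Fix a closed connected smooth manifold $M$ of dimension $\nu\geq2$, with a smooth positive volume density of total mass $1$. Fix also a number $\kappa\in(0,1)$ and a neighbourhood $\mathcal U$ of the identity in the group of volume-preserving diffeomorphisms, with the $C^\infty$ topology.

Every point has a chart in which the density is Lebesgue measure. By the Vitali covering theorem, there are finitely many disjoint closed round balls in such charts with total volume greater than $1-\kappa/2$. Choose a Riemannian metric of diameter at most $2$ that is a constant multiple of the Euclidean metric near each of these balls.

Shrink $\mathcal U$ so that its elements and their inverses are $2$-Lipschitz. Fix a complete metric for the $C^\infty$ topology, and choose $\sigma>0$ such that the closed $\sigma$-ball about the identity lies in $\mathcal U$.

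Let $\B$ be the closed unit ball of $\R^\nu=\C\times\R^{\nu-2}$, and let $\varrho_\theta$ be the rotation by $\theta$ in the factor $\C$. By a \emph{ball of radius $r$} we mean a similarity from $\B$ into one of the chosen coordinate balls that multiplies lengths by $r$.

\subsection*{The inductive construction}
Stage $n$ consists of a smooth volume-preserving action $\alpha_n$ of $\F$ on $M$, a finite set $I_n$, and balls
$$\iota_{i,x}\colon\B\to M\qquad(i\in I_n,\ x\in X_n)$$
with pairwise disjoint images. The radius $r_i$ of $\iota_{i,x}$ depends only on $i$, and
\begin{equation}\label{E:rigid}
\alpha_n(s)\circ\iota_{i,x}=\iota_{i,sx}.
\end{equation}
Let $U_n$ be the union of the images. At stage $0$ the action is trivial and the balls are those chosen above. We pass to stage $n+1$ by making four choices, in this order.

\emph{(a) A collar.} Choose $\eta_n\in(0,1/2)$ such that the shell $1-2\eta_n\leq|v|\leq1$ has less than the fraction $\kappa2^{-n-3}$ of the volume of $\B$. Choose a smooth function $\chi_n\colon[0,1]\to[0,1]$ equal to $1$ on $[0,1-2\eta_n]$ and to $0$ on $[1-\eta_n,1]$. Define a Lipschitz function $h_n\colon M\to[0,1]$ by
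$$h_n(\iota_{i,x}(v))=\min\big(1,\ (1-|v|)/\eta_n\big),\qquad h_n=0\text{ outside }U_n.$$

\emph{(b) A scale.} With $t_{-1}=0$, choose $t_n\geq t_{n-1}+1$ such that
\begin{equation}\label{E:scale}
t_n\geq(n+1)\Lip(h_0+\dots+h_n).
\end{equation}
We also take $t_n$ so large that any two points of $U_n$ at distance at most $1/t_n$ have the form $\iota_{i,x}(v)$ and $\iota_{i,x}(v')$, and are at distance exactly $r_i|v-v'|$.

\emph{(c) A twist.} For a multiple $q_n$ of $2^{n+1}$, define a volume-preserving diffeomorphism of $\B$ by
$$\tau_n(v)=\varrho_{2\pi\chi_n(|v|)/q_n}(v).$$
It is the identity near the boundary. Put $\alpha_{n+1}(s)=\alpha_n(s)$ outside $U_n$, and
\begin{equation}\label{E:twist}
\alpha_{n+1}(s)\big(\iota_{i,x}(v)\big)=
\begin{cases}
\iota_{i,sx}(\tau_n v)&\text{if }(x,s)\in S_n,\\
\iota_{i,sx}(v)&\text{otherwise.}
\end{cases}
\end{equation}
As $q_n\to\infty$, the twist tends to the identity in the $C^\infty$ topology. Choose $q_n$ so large that $\tau_n^{\pm1}$ are $2$-Lipschitz, that $\alpha_{n+1}(s)$ is within $\sigma2^{-n-1}$ of $\alpha_n(s)$ in the chosen complete metric, and that
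\begin{equation}\label{E:close}
d\big(\alpha_{n+1}(s)y,\ \alpha_n(s)y\big)\leq2^{-n-1}/t_n\qquad(y\in M).
\end{equation}

\emph{(d) New balls.} Consider the open sector of points $v=(v_1,v_2)\in\C\times\R^{\nu-2}$ with $|v|<1-2\eta_n$ and $0<\arg v_1<2\pi/q_n$. Choose finitely many similarities $\psi_j$ that map $\B$ onto disjoint balls in this sector, leaving uncovered at most the fraction $\kappa2^{-n-3}$ of its volume. Let $I_{n+1}$ be the set of pairs $(i,j)$, and put
$$\iota_{(i,j),(x,k)}=\iota_{i,x}\circ\varrho_{2\pi k/q_n}\circ\psi_j\qquad\big((x,k)\in X_n\times\Z/q_n\big).$$
On the ball of radius $1-2\eta_n$ the twist equals $\varrho_{2\pi/q_n}$. So \eqref{E:step} and \eqref{E:twist} give \eqref{E:rigid} at stage $n+1$.

\subsection*{The limit action}
The diffeomorphisms $\alpha_n(s)$ lie in $\mathcal U$ and converge to some $\alpha(s)\in\mathcal U$. This defines a smooth volume-preserving action $\alpha$ of $\F$.

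\begin{lem}\label{L:action}\leavevmode
\begin{enumerate}
\item\label{A:free} The compact set $K=\bigcap_nU_n$ is $\alpha$-invariant, it has volume at least $1-\kappa$, and $\alpha$ is free on it.
\item\label{A:close} We have $d(\alpha(s)y,\alpha_n(s)y)\leq1/t_n$ for all $y$ and $n$.
\item\label{A:collar} For $n\geq k$, the function $h_k$ is $\alpha_n$-invariant, and $\alpha_n$ agrees with $\alpha_k$ on $\{h_k<1\}$. Moreover, $h_k=1$ on $U_{k+1}$.
\item\label{A:solvable} Each group $\alpha_n(\F)$ is solvable.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By (a) and (d), the set $U_n\setminus U_{n+1}$ has volume at most $\kappa2^{-n-2}$. This gives the bound on the volume of $K$. All later actions, and hence also $\alpha$, permute the images of the balls $\iota_{i,x}$ of stage $n$ according to the action on $X_n$. Thus $K$ is invariant, and an element that fixes a point of $K$ fixes a vertex of every $X_n$. By Theorem~\ref{T:tower}(1), such an element is trivial.

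(2) Sum the inequalities \eqref{E:close}.

(3) By (d) we have $h_k=1$ on $U_{k+1}$. The action $\alpha_k$ preserves $h_k$ by \eqref{E:rigid}. The twist $\tau_k$ preserves $|v|$ and is the identity where $h_k<1$. All later twists are supported in $U_{k+1}$.

(4) An element of $\ker\alpha_n$ fixes every point of $X_n$. Under $\alpha_{n+1}$ it therefore acts on each ball of stage $n$ by a power of $\tau_n$, and trivially elsewhere. So $\alpha_{n+1}(\ker\alpha_n)$ is abelian. By induction, $\ker\alpha_n$ contains the $n$-th derived subgroup of $\F$.
\end{proof}

%---------------------------------------------------------

\section{Embeddable cones over manifolds}\label{S:main}

We keep the notation of Section~\ref{S:smooth}. At a given scale only finitely many twists are visible, and the collars are wide enough to treat them one at a time. The first few twists are handled by solvability, and all later ones by sparseness.

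\begin{prop}\label{P:levels}
The graphs $L_t(\alpha)$, $t\geq1$, form a divisible family.
\end{prop}

\begin{proof}
Fix $\eps>0$ and an integer $\ell\geq1/\eps$. By Theorem~\ref{T:tower}, there is $k_0$ such that $S_k$ is $\ell$-sparse for all $k\geq k_0$, and there is $D_1$ such that all $X_k\setminus S_k$ are $(\eps,D_1)$-divisible.

The group $\alpha_{k_0}(\F)$ is solvable. By Fact~\ref{F:known}\eqref{F:amenable} and Lemmas~\ref{L:graph} and~\ref{L:criterion}, there is an integer $D_0$ such that all $L_t(\alpha_{k_0})$ are $(\eps,D_0)$-divisible.

When $t$ is bounded, so is the diameter of $L_t(\alpha)$. We may therefore assume that $t_n\leq t\leq t_{n+1}$ for some $n\geq\max(k_0,\ell)$. By Lemma~\ref{L:action}\eqref{A:close}, every edge of $L_t(\alpha)$ can be replaced by a path of length at most $2$ in $L=L_t(\alpha_{n+1})$, and conversely. So it suffices to prove that $L$ is $((2\nu+1)\eps,D)$-divisible, where
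$$D=D_0+D_02^{D_0}+D_1+2\ell+2\ell\sqrt\nu+1$$
does not depend on $t$. All random choices below are independent.

\emph{Regions.} Put $h=h_0+\dots+h_n$, choose $\lambda\in(0,1)$ uniformly, and set
$$V=\{h\leq k_0+\lambda\},\qquad V_k=\{k+\lambda<h\leq k+1+\lambda\}\quad(k_0\leq k\leq n).$$
By Lemma~\ref{L:action}\eqref{A:collar}, these sets are $\alpha_{n+1}$-invariant and partition $M$. The same lemma shows that $\alpha_{n+1}$ agrees with $\alpha_{k_0}$ on $V$, that $V_k\subseteq U_k$, and that $\alpha_{n+1}$ agrees with $\alpha_{k+1}$ on $V_k$. Thus on $V_k$ the action is given by formula \eqref{E:twist} with index $k$.

\emph{The partition.} Divide $V$ according to a random partition of $L_t(\alpha_{k_0})$ witnessing its $(\eps,D_0)$-divisibility.

To divide the sets $V_k$, choose $j\in\{0,\dots,\ell-1\}$ and $\theta\in[0,1]^\nu$ uniformly. For each $k$, choose a random partition $\Pi_k$ of $X_k\setminus S_k$ witnessing its $(\eps,D_1)$-divisibility. Let $N_k$ be the $j$-neighbourhood of $S_k$ in $X_k$. For $i\in I_k$ and $v\in\B$, define the \emph{cell}
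$$Q_i(v)=\lfloor tr_iv/\ell+\theta\rfloor\in\Z^\nu,$$
where the integer part is taken in each coordinate. We now label each point $y=\iota_{i,x}(v)\in V_k$, and we partition $V_k$ by labels.
\begin{itemize}
\item If $x\notin N_k$, the label consists of $i$, the part of $\Pi_k$ containing $x$, and $Q_i(v)$.
\item If $x\in N_k$, then $x$ lies in a component $T$ of $N_k$. This is a tree containing exactly one edge $e$ of $S_k$. Put $\hat v=v$ if $x$ is on the side of the initial vertex of $e$, and $\hat v=\tau_k^{-1}v$ otherwise. The label consists of $i$, $T$ and $Q_i(\hat v)$.
\end{itemize}
Labels of the two kinds are regarded as different. By \eqref{E:twist}, the point $\hat v$ is unchanged along generator edges lying over edges of $T$.

\emph{Generator edges.} Both ends of such an edge lie in the same region. If this is $V$, the edge belongs to $L_t(\alpha_{k_0})$ and is cut with probability at most $\eps$. If it is $V_k$, the edge lies over an edge of $X_k$. When the latter has both ends in $N_k$, the labels agree. It has exactly one end in $N_k$ with probability at most $1/\ell$. When it has no end in $N_k$, the coordinate $v$ is unchanged, so only $\Pi_k$ can cut it. Altogether the edge is cut with probability at most $2\eps$.

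\emph{Short edges.} By \eqref{E:scale}, the ends of a short edge lie in different regions with probability at most $1/(n+1)\leq\eps$. If both lie in $V$, they are separated with probability at most $\eps$. If both lie in $V_k$, then by (b) they are $\iota_{i,x}(v)$ and $\iota_{i,x}(v')$ with $tr_i|v-v'|\leq1$. When $x\in N_k$ we also have $tr_i|\hat v-\hat v'|\leq2$. So the relevant cells differ with probability at most $2\nu/\ell$. Altogether the edge is cut with probability at most $(2\nu+1)\eps$.

\emph{Distant points.} Let $y,y'$ be more than $D$ apart in $L$. Condition on $\lambda$, $j$ and $\theta$. We may assume that the two points lie in the same region.

Suppose first that they lie in $V$. If they were within distance $D_0$ in $L_t(\alpha_{k_0})$, Lemma~\ref{L:graph} would give $\gamma$ with $|\gamma|\leq D_0$ and $d(\alpha_{k_0}(\gamma)y,y')\leq D_02^{D_0}/t$. Since $\alpha_{k_0}(\gamma)y=\alpha_{n+1}(\gamma)y$, their distance in $L$ would be at most $D_0+D_02^{D_0}$, a contradiction. So they lie in one part with probability at most $\eps$.

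Now suppose that $y=\iota_{i,x}(v)$ and $y'=\iota_{i,x'}(v')$ lie in $V_k$. The index $i$ may be assumed to be the same, because it is part of the label.

If $x,x'$ lie in one tree $T$ and $Q_i(\hat v)=Q_i(\hat v')$, follow the path from $x$ to $x'$ in $T$. It has length at most $2\ell$, and it carries $y$ to a point $\iota_{i,x'}(v'')$ with $\hat v''=\hat v$. Since $\tau_k$ is $2$-Lipschitz, $tr_i|v''-v'|\leq2\ell\sqrt\nu$. A straight segment in the ball then shows that $y$ and $y'$ are within distance $2\ell+2\ell\sqrt\nu+1$ in $L$. So this case does not occur.

The only remaining way for the labels to agree is that $x,x'\notin N_k$ and $Q_i(v)=Q_i(v')$. A path of length at most $D_1$ from $x$ to $x'$ in $X_k\setminus S_k$ would carry $y$ to $\iota_{i,x'}(v)$. The distance from $y$ to $y'$ in $L$ would then be at most $D_1+\ell\sqrt\nu+1$. Hence there is no such path, and $\Pi_k$ puts $x$ and $x'$ in one part with probability at most $\eps$.
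\end{proof}

\begin{thm}\label{T:main}
Let $M$ be a closed connected smooth manifold of dimension at least $2$, with a smooth positive volume density of total mass $1$, and let $\kappa\in(0,1)$. There is an action of $\F$ on $M$ by volume-preserving $C^\infty$ diffeomorphisms, with generators in any prescribed $C^\infty$ neighbourhood of the identity, such that:
\begin{enumerate}
\item the action is free on a compact invariant set of volume at least $1-\kappa$;
\item for any Riemannian metric on $M$, the cone $\cO_\F M$ has bounded geometry and embeds coarsely into a Hilbert space;
\item the cone $\cO_\F M$ does not have property~A.
\end{enumerate}
\end{thm}

\begin{proof}
Take the action $\alpha$ of Section~\ref{S:smooth}. All Riemannian metrics on $M$ are bi-Lipschitz equivalent, so we may use the one chosen there. Assertion (1) is Lemma~\ref{L:action}\eqref{A:free}. Since $\F$ is not amenable, (3) follows from (1) and Fact~\ref{F:known}\eqref{F:nonA}.

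The cone has bounded geometry by Fact~\ref{F:known}\eqref{F:bg}. By Proposition~\ref{P:levels} and Lemmas~\ref{L:graph} and~\ref{L:criterion}, its slices embed uniformly. So the cone embeds by Fact~\ref{F:known}\eqref{F:slices}.
\end{proof}

The assumption on the dimension cannot be dropped. A volume-preserving action on the circle factors through the solvable group $O(2)$, so its cone has property~A.

Yu's theorem \cite{Yu} applies to coarsely embeddable spaces of bounded geometry, and gives the following.

\begin{cor}\label{C:BC}
Over every closed connected manifold of dimension at least $2$, there is a warped cone of a smooth action that satisfies the coarse Baum--Connes conjecture and does not have property~A.
\end{cor}

On the complement of each $U_n$ our action factors through a solvable group, so it has large stabilisers off $K$. This leaves the following open.

\begin{question}\label{Q:free}
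Can a non-amenable group act freely, smoothly and preserving volume on a closed manifold so that the warped cone embeds coarsely into a Hilbert space? Can the action be isometric?
\end{question}

For a dense subgroup of a compact simple Lie group acting on that group by translations, an embedding would rule out a spectral gap, by \cite{NS}. The gap is known to exist when the matrix entries are algebraic \cite{BG,BdS}, and it is conjectured to exist always.

%---------------------------------------------------------

\end{document}
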